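\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\bn{\mathbf{n}}
\def\be{\mathbf{e}}
\def\bA{\mathbf{A}}
\def\bF{\mathbf{F}}
\def\bH{\mathbf{H}}
\def\xxi{\boldsymbol{\xi}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A Short Proof for Steady Euler Flows in Nozzles]
{A Short Proof of Existence and Uniqueness for Subsonic Nozzle Flows
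with Large Vorticity and Characteristic Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Steady Euler flows, nozzles, large vorticity, vortex sheet,
entropy wave, method of continuity, critical mass flux}
\subjclass[2020]{35Q31, 35J62, 35R35, 76G25, 76N10}

\begin{abstract}
We give a short proof of the two main theorems of Chen, Huang, Wang, and Xiang
on steady subsonic Euler flows in arbitrary infinitely long plane nozzles:
the existence and uniqueness of smooth flows with large vorticity, and of flows
with vortex sheets or entropy waves. The proof applies the method of continuity
to the equation for the height of the streamlines. It rests on a comparison
principle, an explicit barrier, and a modulus of continuity for the pressure
that is unaffected by jumps in the data or by small speeds. No subsonic
cut-off, sliding argument, or compensated compactness is needed. The proof also
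removes the sign conditions on the entropy at the discontinuities, and shows
that the maximal Mach number always tends to one at the critical mass flux.
\end{abstract}
\maketitle

\section{Introduction}

A steady plane flow of a polytropic gas, with density $\rho$, velocity
$\bu=(u_1,u_2)$, and pressure $p$, obeys the full Euler system
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=0,\qquad \dv(\rho\bu B)=0 .
\end{equation}
For an adiabatic exponent $\gamma>1$, the Bernoulli function, entropy function,
sound speed, and Mach number are
\[
B=\frac{|\bu|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
S=\frac{\gamma p}{(\gamma-1)\rho^\gamma},\qquad
c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac{|\bu|}{c}.
\]
A piecewise smooth subsonic flow can jump only across streamlines, so that it
also satisfies
\begin{equation}\label{entropy}
\dv(\rho\bu S)=0 .
\end{equation}

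Chen-Huang-Wang-Xiang \cite{CHWX} proved that an arbitrary infinitely long
nozzle carries a unique subsonic flow with given velocity and entropy at the
inlet, once the mass flux exceeds a critical value. The inlet data may have
large vorticity \cite[Theorem 2.1]{CHWX} or jumps \cite[Theorem 2.2]{CHWX}.
The purpose of this paper is to prove both theorems by one short argument,
which quotes only linear elliptic theory from \cite{GT}.

The problem has three difficulties: the flow must be kept subsonic, it must not
stagnate, and a discontinuity must not open into a region of fluid at rest.
In \cite{CHWX}, a cut-off equation for the stream function is solved on
truncated nozzles, and the solution is shown to be monotone by sliding.
Discontinuous flows are then obtained by compensated compactness, and the region
at rest is excluded by an estimate on the vorticity measure. The outlet state,
the uniqueness in each of the two cases, and the critical mass flux require
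further arguments.

Our strategy is to deform a straight channel into the given nozzle through
exact Euler flows. In Lagrangian coordinates the linearized operator has no
zeroth-order term, so the deformation can always be continued locally. When the
mass flux is large, an explicit barrier keeps the flow subsonic. The main point
is that the pressure has a modulus of continuity that depends neither on the
derivatives of the inlet data nor on a lower bound for the speed. The pressure
therefore stays continuous when smooth data tend to discontinuous data. A region
at rest would then force the speed to vanish along the edge of the slower
adjacent stream, and this contradicts Hopf's lemma. The resulting compactness
statement, Proposition \ref{prop:compact}, closes the method of continuity. It
also yields the discontinuous flows, both far fields, and the behavior at the
critical mass flux.

The nozzle problem goes back to Bers \cite{Bers}. Flows with small vorticity were
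constructed through the stream function by Xie-Xin \cite{XX} and
Chen-Deng-Xiang \cite{CDX}, and flows with large vorticity and a convex inlet
velocity by Du-Xie-Xin \cite{DXX}. For contact discontinuities near piecewise
constant states, see Bae \cite{Bae} and Bae-Park \cite{BP}. The work closest to
ours in method is that of Chen-Deng-You \cite{CDY}. They continue the Lagrangian
equation in the amplitude of the walls, starting from a straight channel, and
identify the outlet state by translation and uniqueness. They need no sign
conditions and obtain a $C^{2,\alpha}$ discontinuity. However, their branch may
end at a sonic or stagnant state, so their theorem does not assert that a given
nozzle is reached.

Several other ingredients are also borrowed. The elimination of the entropy is
the substitution principle of Munk-Prim \cite{MP}. The Lagrangian (von Mises)
coordinates are classical; see \cite{CCF} for their use in nozzles. From
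\cite{CHWX} we take the ideas of smoothing the inlet data, of proving uniqueness
by an energy estimate in these coordinates, and of applying maximum principles
to the flow angle, the pressure, and the horizontal mass flux. Hopf's lemma is
used on the walls as in \cite{CDX,CHWX}. The oscillation estimate in
Lemma \ref{lem:pressure} is an argument of Lebesgue \cite{Leb}. We prove all of
these in the form needed.

The problem and the theorems are stated in \S\ref{sec:2}. In \S\ref{sec:3} we
reduce the problem to a scalar equation and prove the comparison principle.
The uniform estimates are derived in \S\ref{sec:4} and the compactness in
\S\ref{sec:5}. The theorems are proved in \S\ref{sec:6}.

\section{Mathematical Formulation and Main Results}\label{sec:2}

\subsection{The nozzle and the data at the inlet}
Fix $\alpha\in(0,1)$. H\"older spaces without the subscript ``loc'' consist of
functions with finite norm. The nozzle is
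\[
\Omega=\{\bx\in\R^2\,:\,w_1(x_1)<x_2<w_2(x_1)\},
\]
with walls $W_i=\{x_2=w_i(x_1)\}$, where $w=(w_1,w_2)$ satisfies
\begin{equation}\label{walls}
w_i\in C^{2,\alpha}(\R),\qquad w_1<w_2,\qquad
w(-\infty)=(0,1),\qquad w(+\infty)=(a,b),\quad a<b .
\end{equation}

Let $0<y_1<\dots<y_N<1$, with $N\ge0$. The inlet velocity $u_{1-}$ and entropy
$S_-$ are positive and $C^{1,1}$, up to the endpoints, on each of the intervals
into which these points divide $[0,1]$. Put $U=u_{1-}S_-^{-1/(2\gamma)}$.
We assume that
\begin{equation}\label{signwall}
U'(0)\le0\le U'(1),
\end{equation}
and that, at each $y_k$, one of the following two conditions holds:
\begin{align}
U(y_k-)\le U(y_k+)\quad&\text{and}\quad U'(y_k-)\ge0,\label{sign1}\\
U(y_k-)\ge U(y_k+)\quad&\text{and}\quad U'(y_k+)\le0.\label{sign2}
\end{align}
The parallel flow with these data and with mass flux $m>0$ has density and pressure
\[
\rho_-=\lambda S_-^{-1/\gamma},\qquad p_-=\frac{\gamma-1}{\gamma}\lambda^\gamma,
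\qquad\text{where }\
\lambda=m\Big(\int_0^1u_{1-}S_-^{-1/\gamma}\,\dd y\Big)^{-1}.
\]
We write $B_-(y)$ for its Bernoulli function and
$\Psi_-(y)=\int_0^y\rho_-u_{1-}$ for its stream function.

\medskip
\noindent{\bf Problem 2.1($m$).}
Find $(\rho,\bu,p)$, with $\rho,p>0$ and
$\rho,\rho^{-1},\bu,p\in L^\infty_{\rm loc}(\overline\Omega)$, such that
\begin{itemize}
\item[(a)] \eqref{euler}--\eqref{entropy} hold in the sense of distributions;
\item[(b)] the stream function $\Psi$, defined by
$\nabla\Psi=\rho\bu^\perp:=\rho(-u_2,u_1)$, equals $0$ on $W_1$ and $m$ on $W_2$
(the slip condition and the mass flux condition);
\item[(c)] $M<1$ and $u_1>0$ almost everywhere;
\item[(d)] $(\rho,\bu,p)\to(\rho_-,u_{1-},0,p_-)$ as $x_1\to-\infty$, locally
uniformly for $x_2\in(0,1)\setminus\{y_1,\dots,y_N\}$.
\end{itemize}

\subsection{Main theorems}
The assumptions above are in force throughout.

\begin{theorem}[Smooth flows]\label{thm:1}
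Let $N=0$. There is $m_{\rm c}>0$, depending only on $\gamma$, $(u_{1-},S_-)$,
and $w$, such that {\bf Problem 2.1($m$)} has exactly one solution for each
$m>m_{\rm c}$. It has the following properties.
\begin{itemize}
\item[(i)] $\sup M<1$. The solution is of class $C^{1,\alpha}$, with $u_1>0$, in
$\overline\Omega$.
\item[(ii)] There are positive functions $\rho_+,u_{1+}$ on $(a,b)$ and a constant
$p_+>0$ such that
\[
(\rho,\bu,p)\to(\rho_\pm(x_2),u_{1\pm}(x_2),0,p_\pm)\qquad\text{as }x_1\to\pm\infty,
\]
together with the first derivatives, locally uniformly for $x_2\in(a,b)$ at the
outlet and for $x_2\in(0,1)$ at the inlet.
\item[(iii)] The pressure and the flow angle $\theta=\arctan(u_2/u_1)$ satisfy
\[
\inf_{\partial\Omega}p\le p\le\sup_{\partial\Omega}p,\qquad
\inf_{\partial\Omega}\theta\le\theta\le\sup_{\partial\Omega}\theta .
\]
\item[(iv)] $\sup_\Omega M\to1$ and $\sup_\Omega(|\bu|^2-c^2)\to0$ as
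$m\downarrow m_{\rm c}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Flows with characteristic discontinuities]\label{thm:2}
Let $N\ge1$. Theorem {\rm\ref{thm:1}} remains true with the following changes.
The streamlines $\Gamma_k=\{\Psi=\Psi_-(y_k)\}$ are disjoint Lipschitz graphs
over the $x_1$--axis. The solution is locally $C^{1,\alpha}$, with $u_1>0$, in
$\overline\Omega\setminus\bigcup_k\Gamma_k$, and {\rm(ii)} holds away from the
limiting heights of the $\Gamma_k$. Moreover, $p$ is continuous in
$\overline\Omega$, and
\begin{equation}\label{trace}
(\rho\bu\cdot\bn)_\pm=0\qquad\text{on each }\Gamma_k
\end{equation}
in the sense of the normal traces of Chen-Frid {\rm\cite{CF}}.
\end{theorem}

\begin{remark}
These statements contain Theorems {\rm2.1--2.2} of {\rm\cite{CHWX}}.
Uniqueness is proved there among flows with the far fields {\rm(ii)}; we use
only their upstream part {\rm(d)}. Conditions \eqref{sign1}--\eqref{sign2} are
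weaker than those of {\rm\cite{CHWX}}, which also prescribe the signs of $S_-'$
and of the jump of $S_-$. Finally, $m_{\rm c}$ is described in {\rm\cite{CHWX}}
by two alternatives, and {\rm(iv)} says that the first one always holds.
\end{remark}

\section{Reformulation and Preliminary Results}\label{sec:3}

\subsection{Elimination of the entropy}
Let $Q=\int_0^1U$, and let $y=Y(z)$ be the inverse of $z=\int_0^yU$. Define
\[
\beta(z)=\tfrac12U(Y(z))^2,\qquad z_k=Y^{-1}(y_k),\qquad
\kappa=\frac{\lambda^{1-\gamma}}{\gamma-1}.
\]
Since $\beta'=U'\circ Y$, the function $\beta$ is positive and piecewise $C^{1,1}$
on $[0,Q]$, and \eqref{signwall}--\eqref{sign2} hold with $(\beta,z_k,Q)$ in place
of $(U,y_k,1)$. Note that $\beta$ does not depend on $m$, while $m\mapsto\kappa$ is
a decreasing bijection of $(0,\infty)$.

We pass to new unknowns $(\psi,r,\bv,P)$ by setting $y=Y(\psi)$ and
\begin{equation}\label{subst}
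\Psi=\Psi_-(y),\qquad \rho=\rho_-(y)\,r,\qquad
\bu=S_-(y)^{\frac1{2\gamma}}\,\bv,\qquad p=\lambda P .
\end{equation}
Then $\rho\bu\otimes\bu=\lambda r\bv\otimes\bv$, so the momentum equations become
\begin{equation}\label{mom}
\dv(r\bv\otimes\bv)+\nabla P=0 .
\end{equation}
With $q=|\bv|$, the relations $\nabla\Psi=\rho\bu^\perp$, $S=S_-(y)$, and
$B=B_-(y)$ become
\begin{equation}\label{bern}
\nabla\psi=r\bv^\perp,\qquad P=\frac{r^\gamma}{\gamma\kappa},\qquad
\frac{q^2}2+h=\beta(\psi),\quad\text{where }\ h=\frac{r^{\gamma-1}-1}{(\gamma-1)\kappa}.
\end{equation}
Here $h$ is an increasing function of $P$, with $\dd P=r\,\dd h$, and
\begin{equation}\label{mach}
M^2=\kappa q^2r^{1-\gamma},\qquad
r^{\gamma-1}\Big(1+\frac{\gamma-1}2M^2\Big)=1+(\gamma-1)\kappa\beta .
\end{equation}
In particular, $\frac2{\gamma+1}\le r^{\gamma-1}\le1+(\gamma-1)\kappa\beta$ for
subsonic states.

Let $j=rq$. For fixed $(\kappa,\beta)$, $M$ increases with $q$, and
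$\dd j/\dd q=r(1-M^2)$. Let $j_\mu$ be the value of $j$ at $M=\mu\le1$.
The subsonic states are then parametrized by $j\in[0,j_1)$, and on them $r$ is a
smooth function of $(\kappa,\beta,j^2)$. For fixed $\kappa$ we have
$\dd P=r\,\dd\beta-j\,\dd q$ and $q\,\dd j=j\,\dd q+M^2\dd P$, so that
\begin{equation}\label{dP}
(1-M^2)\,\dd P=r\,\dd\beta-q\,\dd j .
\end{equation}

\subsection{Lagrangian coordinates}
We use the coordinates $(x,z)=(x_1,\psi)$ in the strip $\Sigma=\R\times(0,Q)$, and
take the height $x_2=\varphi(x,z)$ of the streamlines as the unknown. Its gradient is
\begin{equation}\label{xi}
\xxi=\Big(\frac{v_2}{v_1},\frac1{rv_1}\Big),\qquad\text{that is,}\qquad
\tan\theta=\xi_1,\quad j=\frac{\sqrt{1+\xi_1^2}}{\xi_2}.
\end{equation}
The states with $v_1>0$ and $M<1$, or $M\le\mu<1$, thus correspond to the convex sets
\[
\cG=\Big\{\xxi: j_1\xi_2>\sqrt{1+\xi_1^2}\Big\},\qquad
\cG_\mu=\Big\{\xxi: j_\mu\xi_2\ge\sqrt{1+\xi_1^2}\Big\}.
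\]
On $\cG$ we define the smooth bounded field $\bA(\kappa,\beta,\xxi)=(q\sin\theta,P)$.
Put $\be_1=(1,0)$ and $\be=(\sin\theta,-j)$. For fixed $(\kappa,\beta)$ we have
\[
\dd\bA=\be_1\,q\cos\theta\,\dd\theta+\be\,\dd q,\qquad
\dd\theta=\cos^2\theta\,\dd\xi_1,\qquad \dd j=j\cos\theta\;\be\cdot\dd\xxi .
\]
Therefore
\begin{equation}\label{H}
\bH:=D_{\xxi}\bA=q\cos\theta\,
\Big(\cos^2\theta\;\be_1\otimes\be_1+\frac{\be\otimes\be}{1-M^2}\Big)
\end{equation}
is symmetric and positive definite on $\cG$. It degenerates as $q\to0$, but
\begin{equation}\label{Lambda}
\bH\le\Lambda_\mu I\qquad\text{on }\cG_\mu,
\end{equation}
where $\Lambda_\mu$ is uniform for $(\kappa,\beta)$ in compact subsets of $(0,\infty)^2$.

Fix $K$ so large that the given walls, and all constant pairs $(0,d)$ with
$\frac12\le d\le2$, belong to
\[
\cW=\{w:\ \|w_i\|_{C^{2,\alpha}(\R)}\le K,\ \ w_2-w_1\ge1/K\}.
\]
This class is convex, invariant under translations in $x$, and compact for locally
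uniform convergence. We call
$\varphi\in L^\infty(\Sigma)\cap W^{1,1}_{\rm loc}(\overline\Sigma)$
\emph{admissible} if $\nabla\varphi\in\cG$ almost everywhere.

\medskip
\noindent{\bf Problem 3.1($\kappa,\beta,w$).}
Given $w\in\cW$, find an admissible weak solution of
\begin{equation}\label{lag}
\dv\bA(\kappa,\beta(z),\nabla\varphi)=0\ \text{ in }\Sigma,\qquad
\varphi(\cdot,0)=w_1,\qquad \varphi(\cdot,Q)=w_2 .
\end{equation}
A solution is called \emph{classical} if $\beta\in C^{1,1}[0,Q]$,
$\varphi\in C^{2,\alpha}(\overline\Sigma)$, and $\sup M<1$.

\begin{lemma}\label{lem:toLag}
Every solution of {\bf Problem 2.1($m$)} arises, through \eqref{subst} and
\eqref{xi}, from a solution of {\bf Problem 3.1($\kappa,\beta,w$)}.
\end{lemma}

\begin{proof}
For almost every $x_1$, the Lipschitz function $\Psi(x_1,\cdot)$ has a positive
derivative almost everywhere. Its inverse is thus absolutely continuous, and
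$\dd x\,\dd\Psi=\rho u_1\,\dd\bx$. For $\zeta\in C^1_c(\R\times(0,m))$, the function
$\tilde\zeta=\zeta(x_1,\Psi)$ is a Lipschitz test function in $\Omega$, with
$\rho\bu\cdot\nabla\tilde\zeta=\rho u_1\partial_x\zeta$ and
$\partial_{x_2}\tilde\zeta=\rho u_1\partial_\Psi\zeta$. Hence, in distributions,
\begin{equation}\label{rule}
\dv(f\rho\bu)+\partial_{x_2}g=\ell\rho u_1
\qquad\text{implies}\qquad \partial_xf+\partial_\Psi g=\ell .
\end{equation}
Taking $f=B$ gives $B=\mathbb B(\Psi)$ for a bounded function $\mathbb B$.
By (d) and Fatou's lemma, applied to both $\Psi$ and $m-\Psi$, we have
$\Psi(x_1,\cdot)\to\Psi_-$ as $x_1\to-\infty$. Passing to this limit in
\[
\int_{\Psi(x_1,s)}^{\Psi(x_1,t)}\mathbb B=\int_s^t\rho u_1B\,\dd x_2,
\qquad [s,t]\subset(0,1)\setminus\{y_1,\dots,y_N\},
\]
we find $\mathbb B\circ\Psi_-=B_-$. The same argument applies to $S$.

The unknowns defined by \eqref{subst} therefore satisfy \eqref{mom}--\eqref{bern},
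and \eqref{rule} holds also with $(\psi,r\bv)$ in place of $(\Psi,\rho\bu)$.
The inverse $\varphi(x,\cdot)$ of $\psi(x,\cdot)$ has $\varphi_z=1/(rv_1)$, and the
choice $f=x_2$, $g=0$ gives $\varphi_x=v_2/v_1$. Both derivatives belong to
$L^1_{\rm loc}(\overline\Sigma)$, because $\dd x\,\dd z=rv_1\,\dd\bx$. The choice
$(f,g)=(v_2,P)$ gives \eqref{lag}.
\end{proof}

\begin{lemma}\label{lem:toEul}
A classical solution defines a flow that satisfies \eqref{mom}--\eqref{bern}. Its
stream function $\psi\in C^{2,\alpha}(\overline\Omega)$ solves
\begin{equation}\label{psi1}
\dv\Big(\frac{\nabla\psi}{r}\Big)=r\beta'(\psi),
\end{equation}
or, equivalently,
\begin{equation}\label{psi2}
\cL\psi:=(1-M^2)\Delta\psi+\kappa r^{-\gamma-1}(\nabla\psi\otimes\nabla\psi):D^2\psi
=r^2\beta'(\psi).
\end{equation}
The coefficient matrix of $\cL$ has eigenvalues $1-M^2$ and $1$.
\end{lemma}

\begin{proof}
Since $\varphi_z>1/j_1$, we can invert $\varphi(x,\cdot)$ to obtain $\psi$, and
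\eqref{bern} holds by construction. With
$\omega=\partial_{x_1}v_2-\partial_{x_2}v_1=-\dv(\nabla\psi/r)$, it yields
\[
r(\bv\cdot\nabla)\bv+\nabla P=r\big(\omega+r\beta'(\psi)\big)\bv^\perp .
\]
The second component of the left side is $rv_1(\partial_xv_2+\partial_zP)=0$.
As $v_1>0$, we obtain \eqref{psi1} and \eqref{mom}. Finally, \eqref{dP} gives
$(1-M^2)\nabla r=\kappa r^{1-\gamma}\big(r\beta'\nabla\psi-q\nabla|\nabla\psi|\big)$,
which turns \eqref{psi1} into \eqref{psi2}.
\end{proof}

\subsection{The comparison principle}

\begin{lemma}\label{lem:max}
Let $D$ be $\Sigma$ or a disc in $\Sigma$. Let
$f\in L^\infty(D)\cap W^{1,1}_{\rm loc}(\overline D)$ and $\bF\in L^\infty(D)$ satisfy
\[
\dv\bF\ge0,\qquad |\bF|^2\le C\,\bF\cdot\nabla f,\qquad
\bF\ne0\ \text{ a.e. on }\{\nabla f\ne0\}.
\]
Then $f\le\sup_{\partial D}f$.
\end{lemma}

\begin{proof}
We may assume that $\sup_{\partial D}f=0$. Let $\eta(x)$ be a cut-off function equal
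to $1$ on $[-L,L]$ and supported in $[-2L,2L]$, with $|\eta'|\le2/L$. Testing with
$\eta^2f^+\in W^{1,1}_0(D)$ gives
\[
\int_{\{f>0\}}\eta^2|\bF|^2\le C\int_{\{f>0\}}\eta^2\,\bF\cdot\nabla f
\le2C\|f\|_\infty\int_{\{f>0\}}|\eta\eta'|\,|\bF| .
\]
By the Cauchy-Schwarz inequality, the left side is at most
$C'\int_D|\eta'|^2=O(1/L)$. Letting $L\to\infty$, we get $\nabla f^+=0$, and so $f^+=0$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\varphi$ and $\tilde\varphi$ be admissible, and let one of them satisfy
$M\le\mu<1$. If $\dv\bA(\nabla\tilde\varphi)\ge\dv\bA(\nabla\varphi)$ in $\Sigma$ and
$\tilde\varphi\le\varphi$ on $\partial\Sigma$, then $\tilde\varphi\le\varphi$.
In particular, a solution of {\bf Problem 3.1} with $\sup M<1$ is its only solution.
\end{lemma}

\begin{proof}
For distinct $\xxi,\xxi'\in\cG$, the quantity
$E(\xxi')=(\bA(\xxi')-\bA(\xxi))\cdot(\xxi'-\xxi)$ is positive, and it increases
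along rays from $\xxi$, because $\bH>0$. We claim that
\begin{equation}\label{coco}
|\bA(\xxi')-\bA(\xxi)|^2\le CE(\xxi')\qquad\text{for }\xxi\in\cG_\mu,\ \xxi'\in\cG .
\end{equation}
Fix $\nu\in(\mu,1)$. If $\xxi'\in\cG_\nu$, then \eqref{coco} holds with
$C=\Lambda_\nu$, since the mean of $\bH$ over the segment is symmetric and lies
between $0$ and $\Lambda_\nu I$. Otherwise the segment contains a point $\xxi''$
with $M=\nu$, and
\[
E(\xxi')\ge E(\xxi'')\ge\Lambda_\nu^{-1}|P(\xxi'')-P(\xxi)|^2 .
\]
By \eqref{mach}, the right side has a positive lower bound. As $\bA$ is bounded,
\eqref{coco} follows. Now apply Lemma \ref{lem:max} to $f=\tilde\varphi-\varphi$ and
$\bF=\bA(\nabla\tilde\varphi)-\bA(\nabla\varphi)$.
\end{proof}

\subsection{Linear elliptic equations}
We use the following standard facts. In (E1) and (E2),
$\cL=\sum a_{il}\partial_{x_i}\partial_{x_l}$ is any uniformly elliptic operator with
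bounded coefficients in the plane.

\begin{itemize}
\item[(E1)] Let $\Omega$ have walls in $\cW$, let $D'\Subset D$ be discs, and let
$f\in C^{2,\alpha}(D\cap\overline\Omega)$ be constant on $D\cap\partial\Omega$.
For some $\sigma>0$, the $C^{1,\sigma}$ norm of $f$ in $D'\cap\Omega$ is bounded in
terms of $\|f\|_{C^1}$, $\|\cL f\|_\infty$, the ellipticity, the discs, and $K$
\cite[\S12.2]{GT}. If the coefficients and $\cL f$ are bounded in $C^\sigma$, where
$\sigma\le\alpha$, then the $C^{2,\sigma}$ norm is bounded there as well
\cite[Corollaries 6.3 and 6.7]{GT}.

\item[(E2)] If $f>0$ and $\cL f\le Cf$ in a disc, and $f\to0$ at a point of its
boundary, then $f$ grows at least linearly along the radius from that point
\cite[Lemma 3.4]{GT}. In particular, $\nabla f$ does not tend to $0$ there.

\item[(E3)] Let $f\ge0$ be a continuous weak solution of
$\dv(\mathbf a\nabla f+\mathbf bf)=\mathbf c\cdot\nabla f+df$ in a connected open
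set, with locally bounded coefficients and $\mathbf a$ uniformly elliptic. Then
$f>0$ or $f\equiv0$ \cite[Theorem 8.20]{GT}.
\end{itemize}

\section{Uniform Estimates of Smooth Solutions}\label{sec:4}

We first smooth the jumps of $\beta$. Near $z_k$, extend the lower and upper branches
of $\beta$ to $C^{1,1}$ functions $\beta^-$ and $\beta^+$, and set
\[
\beta_n=\beta^-+\chi\big(n(z-z_k)\big)(\beta^+-\beta^-),
\]
where $\chi$ is smooth and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$
on $[1,\infty)$. Elsewhere, and everywhere if $N=0$, set $\beta_n=\beta$. We consider
only large $n$. Then the functions $\beta_n\in C^{1,1}[0,Q]$ lie between fixed
positive constants, $\int_0^Q|\beta_n'|\le C$, and
\begin{equation}\label{between}
\min\beta(z_k\pm)-o(1)\le\beta_n(z)\le\max\beta(z_k\pm)+o(1)
\qquad\text{as }n\to\infty,\ z\to z_k .
\end{equation}
In this section, $\varphi$ is a classical solution of
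{\bf Problem 3.1($\kappa,\beta_n,w$)}, where $w\in\cW$ is arbitrary.

\subsection{The flow angle and the pressure}

\begin{lemma}\label{lem:pressure}
Each of $\varphi_x$ and $P$ lies between its infimum and its supremum on
$\partial\Sigma$. In particular, $|\varphi_x|\le K$. If $M\le\mu<1$, then, for
concentric discs $D_s\subset D_R\subset D_{2R}\subset\Sigma$,
\begin{equation}\label{modulus}
\Big(\osc_{D_s}P\Big)^2\log\frac Rs\le C\Lambda_\mu^2K^2,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $V=\varphi_x$. Since $\beta_n$ does not depend on $x$, equation \eqref{lag} gives
\[
\bF:=\bH\nabla V=\partial_x\bA=(-P_z,P_x).
\]
Both $\bF$ and $\tilde\bF=(V_z,-V_x)$ are bounded and divergence-free, they vanish at
the same points, and $\bF\cdot\nabla V=\tilde\bF\cdot\nabla P=\bH\nabla V\cdot\nabla V$.
Along any one classical solution, $\bH$ is bounded and uniformly positive.
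Lemma \ref{lem:max} thus applies to $\pm(V,\bF)$ and to $\pm(P,\tilde\bF)$, in $\Sigma$
and in every disc. This proves the first assertion.

By \eqref{Lambda}, $|\bF|^2\le\Lambda_\mu\bF\cdot\nabla V$. We test $\dv\bF=0$ with
$\eta^2V$, where $\eta$ is a cut-off function for $D_R$ in $D_{2R}$, and obtain
\[
\int_{D_R}|\nabla P|^2\le\int\eta^2|\bF|^2
\le4\Lambda_\mu^2K^2\int|\nabla\eta|^2\le C\Lambda_\mu^2K^2 .
\]
For $s<t<R$, the maximum principle in $D_t$ gives
\[
\Big(\osc_{D_s}P\Big)^2\le\Big(\osc_{\partial D_t}P\Big)^2
\le2\pi t\int_{\partial D_t}|\nabla P|^2 .
\]
Dividing by $t$ and integrating over $(s,R)$, we arrive at \eqref{modulus}.
\end{proof}

\subsection{The Mach number for large mass flux}

\begin{lemma}\label{lem:barrier}
There is $\kappa_0>0$, independent of $n$ and of $w\in\cW$, such that $M\le\frac12$
whenever $\kappa\le\kappa_0$.
\end{lemma}

\begin{proof}
In this proof, $C$ is independent of $\kappa$, $n$, and $w$. Consider
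\[
\underline\varphi(x,z)=w_1(x)+\int_0^z\frac{\dd s}{g(s)},\qquad
g(z)=4+KQ+\int_z^Q\big(K+|\beta_n'|\big)\,\dd s .
\]
The corresponding states have $\tan\theta=w_1'$ and $j=g\sec\theta\in[4,C]$.
By \eqref{mach}, $j_{1/2}\to\infty$ as $\kappa\to0$. For small $\kappa$, these states
therefore satisfy $M\le\frac12$ and $r\le2\le q$. By \eqref{H},
$0<(1-M^2)H_{11}\le q$. It then follows from \eqref{dP} that
\[
(1-M^2)\dv\bA(\nabla\underline\varphi)
=(1-M^2)H_{11}w_1''+r\beta_n'-qg'\sec\theta
\ge q\big(-K-|\beta_n'|-g'\big)=0 .
\]
Moreover, $\underline\varphi(\cdot,0)=w_1$ and
$\underline\varphi(\cdot,Q)\le w_1+1/K\le w_2$. Lemma \ref{lem:comp} gives
$\varphi\ge\underline\varphi$, so that $\varphi_z(x,0)\ge1/g(0)$. Hence the solution
has $j\le C$, and so $q\le C$, on $z=0$. The reflection $(z,x_2)\mapsto(Q-z,-x_2)$
gives the same bound on $z=Q$.

Thus $h=\beta_n-q^2/2\ge-C$ on $\partial\Sigma$. Since $h$ increases with $P$,
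Lemma \ref{lem:pressure} extends this inequality to $\Sigma$. We conclude that
$q\le C$ and $M^2\le C\kappa$ in $\Sigma$.
\end{proof}

\section{Non-degeneracy and Compactness}\label{sec:5}

Let $\Sigma'=\R\times([0,Q]\setminus\{z_1,\dots,z_N\})$. In what follows, $n$ may run
through any subsequence.

\begin{proposition}\label{prop:compact}
Let $\varphi_n$ be classical solutions of {\bf Problem 3.1($\kappa_n,\beta_n,w^n$)}
with $M_n\le\mu<1$. Suppose that $\kappa_n\to\kappa>0$ and that $w^n\to w$ locally
uniformly. Then {\bf Problem 3.1($\kappa,\beta,w$)} has a solution
$\varphi\in C(\overline\Sigma)\cap C^{2,\alpha}_{\rm loc}(\Sigma')$ with $M\le\mu$ and
$|\varphi_x|\le K$, and
\begin{equation}\label{conv}
\varphi_n\to\varphi\ \text{ in }C^2_{\rm loc}(\Sigma'),\qquad
P_n\to P\ \text{ in }C_{\rm loc}(\overline\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:comp}, the limit is unique, so it suffices to find a convergent
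subsequence. Let $\Omega$ be the nozzle with walls $w$. There are four steps.

\smallskip
1. \emph{Convergence of the stream functions.}
Extend $\psi_n$ by $0$ below its nozzle and by $Q$ above it. We have
$|\nabla\psi_n|\le C$, as the flows are subsonic, and
$|\partial_{x_1}\psi_n|\le K\partial_{x_2}\psi_n$ by Lemma \ref{lem:pressure}.
A subsequence converges locally uniformly to a Lipschitz function $\psi$, which equals
$0$ on $W_1$ and $Q$ on $W_2$ and satisfies
\begin{equation}\label{cone}
|\partial_{x_1}\psi|\le K\partial_{x_2}\psi .
\end{equation}
Let $\Omega'=\{\bx\in\overline\Omega:\psi(\bx)\ne z_1,\dots,z_N\}$. Near a point of
$\Omega'$, and for large $n$, $\psi_n$ solves \eqref{psi2} with $\beta_n=\beta$.
This equation is uniformly elliptic and has a bounded right side. Applying (E1)
repeatedly, we bound $\psi_n$ there in $C^{1,\sigma}$, in $C^{2,\sigma}$, and then in
$C^{2,\alpha}$. Hence $\psi_n\to\psi$ in $C^2$ near each point of $\Omega'$, after
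flattening the wall if the point lies on it. The limit
$\psi\in C^{2,\alpha}_{\rm loc}(\Omega')$ solves \eqref{psi1}--\eqref{psi2} with $M\le\mu$.

\smallskip
2. \emph{There is no stagnation point in $\Omega'$.}
The levels $z_k$ divide $\Omega\cap\Omega'$ into open layers
$\Omega_0,\dots,\Omega_N$, numbered upwards. Each layer meets every vertical line in a
nonempty interval on which $\psi$ is not constant. In particular, it is connected.
We differentiate \eqref{psi1} in $x_2$. Since $r$ is a smooth function of
$(\beta(\psi),|\nabla\psi|^2)$ and $\beta'$ is Lipschitz between the jumps,
$f=\partial_{x_2}\psi\ge0$ solves an equation of the type in (E3). The leading matrix
has eigenvalues $1/r$ and $1/(r(1-M^2))$. Thus $\partial_{x_2}\psi>0$ in every layer,
and $0<\psi<Q$ in $\Omega$.

As $\beta'(0)\le0\le\beta'(Q)$, equation \eqref{psi2} gives $\cL\psi\le C\psi$ in
$\Omega_0$ and $\cL(Q-\psi)\le C(Q-\psi)$ in $\Omega_N$. By (E2) and \eqref{cone},
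$\partial_{x_2}\psi>0$ on the walls as well. We may therefore invert $\psi$ in
$\Omega'$. The inverse $\varphi$ belongs to $C^{2,\alpha}_{\rm loc}(\Sigma')$, and
$\varphi_n\to\varphi$ in $C^2_{\rm loc}(\Sigma')$.

In particular, $P_n$ converges locally uniformly in $\Sigma'$. By \eqref{modulus}, the
$P_n$ are equicontinuous near the lines $z=z_k$. This proves \eqref{conv}, and shows
that $P$ and $h$ are continuous in $\overline\Sigma$.

\smallskip
3. \emph{There is no gap between the layers.}
The functions $\varphi(\cdot,z_k-)\le\varphi(\cdot,z_k+)$ are $K$-Lipschitz. Suppose
that they differ throughout an open interval $J$. By reflection, we may assume that
\eqref{sign1} holds:
\[
\beta(z_k-)\le\beta(z_k+),\qquad \beta'(z_k-)\ge0 .
\]
Let $x\in J$. By the mean value theorem, there are $s_n\to z_k$ with
$\partial_z\varphi_n(x,s_n)\to\infty$. Then $q_n(x,s_n)\to0$ by \eqref{xi}. From
\eqref{between} and \eqref{conv} we obtain
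\[
h(x,z_k)=\lim_{n\to\infty}\Big(\beta_n(s_n)-\tfrac12q_n(x,s_n)^2\Big)\ge\beta(z_k-).
\]
In $\Omega_{k-1}$ we have $q^2/2=\beta-h$, and $h$ is continuous. It follows that
$|\nabla\psi|=rq$ tends to $0$, from within $\Omega_{k-1}$, at every point of the arc
$\{x_2=\varphi(x_1,z_k-),\ x_1\in J\}$.

Take a closed disc in $\Omega_{k-1}\cap\{x_1\in J\}$, and raise it until it first
touches this arc. Inside the raised disc, $f=z_k-\psi$ is positive, and
$\cL f=-r^2\beta'(\psi)\le Cf$ because $\beta'(z_k-)\ge0$. Both $f$ and $\nabla f$ tend
to $0$ at the touching point. This contradicts (E2).

\smallskip
4. \emph{The limit is a solution.}
By Step 3, $\varphi$ extends continuously to $\overline\Sigma$. It is Lipschitz in $x$.
In $z$ it is increasing, and $C^1$ off finitely many points, hence absolutely
continuous. Thus $\varphi$ is admissible. The fields
$\bA(\kappa_n,\beta_n,\nabla\varphi_n)$ converge boundedly almost everywhere, so that
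\eqref{lag} holds.
\end{proof}

\begin{corollary}\label{cor:uniform}
If, in addition, $w^n\to w$ uniformly on $\R$, then the convergence in \eqref{conv} is
uniform in $x\in\R$, and $\sup M_n\to\sup M$. If also $N=0$, then $\varphi$ is classical.
\end{corollary}

\begin{proof}
If the convergence were not uniform, the Cauchy criterion would fail along two index
sequences $n_i,n_i'\to\infty$ on some cross-sections $x=t_i$. We may assume that
$w(\cdot+t_i)$ converges locally uniformly to some $\tilde w\in\cW$. By
Proposition \ref{prop:compact}, both $\varphi_{n_i}(\cdot+t_i,\cdot)$ and
$\varphi_{n_i'}(\cdot+t_i,\cdot)$ then converge, in the sense of \eqref{conv}, to the
unique solution of {\bf Problem 3.1($\kappa,\beta,\tilde w$)}. This is a contradiction.

By \eqref{mach}, $M^2$ is a continuous function of $(\kappa,\beta,P)$ that increases
with $\beta$. Thus $M_n^2-M^2\to0$ uniformly outside the strips $|z-z_k|<1/n$. Inside
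such a strip, \eqref{between} and \eqref{modulus} give
$M_n^2(x,z)\le\max M^2(x,z_k\pm\frac1n)+o(1)$, uniformly in $x$. Hence
$\sup M_n\to\sup M$.

If $N=0$, the bounds of Step 1 do not depend on the point, so that
$\psi\in C^{2,\alpha}(\overline\Omega)$. Moreover, $1/\partial_{x_2}\psi=\varphi_z$ is
bounded, being a uniform limit of bounded functions. Therefore
$\varphi\in C^{2,\alpha}(\overline\Sigma)$.
\end{proof}

\section{Existence of the Flows and the Critical Mass Flux}\label{sec:6}

\subsection{The method of continuity}
If {\bf Problem 3.1($\kappa,\beta_n,w$)} has a classical solution, which is then
unique, let $\cM_n(\kappa,w)$ be the supremum of its Mach number. Otherwise, let
$\cM_n(\kappa,w)=1$.

\begin{lemma}\label{lem:cont}
Each $\cM_n$ is continuous on $(0,\infty)\times\cW$, where $\cW$ carries the
$C^{2,\alpha}$ norm. There is $\kappa_1>0$, independent of $n$, such that
$\cM_n\le\frac12$ on $(0,\kappa_1]\times\cW$.
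\end{lemma}

\begin{proof}
Fix $n$, and let $\varphi$ be a classical solution. The values of
$(\kappa,\beta_n,\nabla\varphi)$ lie in a compact subset of the region where $\bA$ is
smooth. Hence
\[
(\kappa,\varphi)\mapsto
\big(\dv\bA(\kappa,\beta_n,\nabla\varphi),\ \varphi|_{\partial\Sigma}\big)
\]
is a $C^1$ map from a neighborhood of this solution in
$\R\times C^{2,\alpha}(\overline\Sigma)$ to
$C^\alpha(\overline\Sigma)\times C^{2,\alpha}(\partial\Sigma)$. Its derivative in
$\varphi$ is $f\mapsto(\dv(\bH\nabla f),f|_{\partial\Sigma})$, where
$\bH\in C^{1,\alpha}(\overline\Sigma)$ is uniformly positive. This derivative is
injective by Lemma \ref{lem:max}. To see that it is surjective, subtract the boundary
values and solve the linear Dirichlet problem on smooth bounded domains exhausting
$\Sigma$. As there is no zeroth-order term and the domains lie in a fixed strip, the
solutions are uniformly bounded \cite[Theorems 6.14 and 3.7]{GT}. The local Schauder
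estimates then give a limit in $C^{2,\alpha}(\overline\Sigma)$. By the implicit
function theorem, $\cM_n$ is continuous at every point where $\cM_n<1$.

The function $\beta_n$ itself satisfies our assumptions on $\beta$, with $N=0$.
Corollary \ref{cor:uniform}, applied to it, shows that $\{\cM_n\le\mu\}$ is closed for
each $\mu<1$. Hence $\cM_n$ is also continuous at the points where it equals $1$.

Choose $\kappa_1\le\kappa_0$ with $2\kappa_1\sup\beta_n<1$ for all $n$, and let
$\kappa\le\kappa_1$. The parallel flow $\varphi=\int_0^z(2\beta_n)^{-1/2}$, which has
$r=1$, is a classical solution. Its walls belong to $\cW$, since its width tends to
$Y(Q)=1$. Thus $\cM_n(\kappa,\cdot)<1$ at one point of the convex set $\cW$. By
Lemma \ref{lem:barrier}, this continuous function takes no value in $(\frac12,1)$.
It is therefore at most $\frac12$ on all of $\cW$.
\end{proof}

From now on, $w$ denotes the given walls \eqref{walls}, and
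$\cM_n(\kappa)=\cM_n(\kappa,w)$.

\begin{lemma}\label{lem:equi}
The functions $\cM_n$ are equicontinuous at every $\kappa>0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence $n\to\infty$, there are $\kappa_n\to\kappa$ such that a
fixed open interval $J\subset(0,1)$ lies between $\cM_n(\kappa)$ and $\cM_n(\kappa_n)$.
Let $\mu\in J$. By the intermediate value theorem, $\cM_n(\kappa_n')=\mu$ for some
$\kappa_n'\to\kappa$. By Corollary \ref{cor:uniform},
{\bf Problem 3.1($\kappa,\beta,w$)} has a solution with $\sup M=\mu$. Since $\mu\in J$
is arbitrary, this contradicts Lemma \ref{lem:comp}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
We treat all $N\ge0$ together, in four steps.

\smallskip
1. \emph{Existence in the strip.}
By Lemma \ref{lem:equi}, a subsequence of $\cM_n$ converges locally uniformly to a
continuous function $\cM:(0,\infty)\to[0,1]$. By Lemma \ref{lem:cont},
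$\cM\le\frac12$ on $(0,\kappa_1]$. Let $(0,\kappa_{\rm c})$ be the largest interval of
this form on which $\cM<1$, and let $\kappa<\kappa_{\rm c}$. Along the subsequence, the
classical solutions $\varphi_n$ of {\bf Problem 3.1($\kappa,\beta_n,w$)} exist for
large $n$. By Corollary \ref{cor:uniform}, they converge uniformly in $x$ to the
solution $\varphi$ of {\bf Problem 3.1($\kappa,\beta,w$)}, and $\sup M=\cM(\kappa)$.

\smallskip
2. \emph{The far fields.}
Let $t_n\to\pm\infty$. By Proposition \ref{prop:compact},
$\varphi_n(\cdot+t_n,\cdot)$ converges to the solution $\varphi^\pm$ for the straight
walls $w(\pm\infty)$. By the uniform convergence in Step 1, so does
$\varphi(\cdot+t_n,\cdot)$. As the sequence $t_n$ is arbitrary,
\begin{equation}\label{far}
\varphi(\cdot+t,\cdot)\to\varphi^\pm\quad\text{in }C^2_{\rm loc}(\Sigma')
\qquad\text{as }t\to\pm\infty .
\end{equation}
By uniqueness, $\varphi^\pm$ does not depend on $x$. It therefore has $v_2=0$ and, by
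\eqref{lag}, constant pressure.

Let $\hat\kappa=1/\sup U^2$. For $\kappa<\hat\kappa$, the inlet flow $\varphi=Y(z)$,
which has $r=1$ and $M^2=\kappa U^2$, is a solution for the walls $(0,1)$. Hence
$\varphi^-=Y$ and $\cM(\kappa)^2\ge\kappa/\hat\kappa$ whenever
$\kappa<\min\{\kappa_{\rm c},\hat\kappa\}$. Since $\cM$ is continuous, we conclude that
\begin{equation}\label{crit}
\kappa_{\rm c}\le\hat\kappa<\infty,\qquad
\cM(\kappa)\to1\quad\text{as }\kappa\uparrow\kappa_{\rm c}.
\end{equation}
Let $m_{\rm c}>0$ be the mass flux that corresponds to $\kappa_{\rm c}$. By uniqueness
and \eqref{crit}, it does not depend on the subsequence chosen in Step 1.

\smallskip
3. \emph{Return to the nozzle.}
Let $m>m_{\rm c}$, and define $(\rho,\bu,p)$ by \eqref{subst}. By
Proposition \ref{prop:compact}, $\Gamma_k$ is the graph of the Lipschitz function
$\varphi(\cdot,z_k)$, the pressure is continuous, and the flow is locally
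$C^{1,\alpha}$ with $u_1>0$ in $\overline\Omega\setminus\bigcup_k\Gamma_k$. For $N=0$,
it belongs to $C^{1,\alpha}(\overline\Omega)$ by Corollary \ref{cor:uniform}.

The flows $(r_n,\bv_n,P_n)$ satisfy \eqref{mom} and converge boundedly almost
everywhere in $\Omega$. Thus the momentum equations hold. For every bounded piecewise
continuous $f$, the field $f(\Psi)\rho\bu$, extended by zero, is the rotated gradient
of a Lipschitz function on $\R^2$. Therefore
\[
\int_\Omega f(\Psi)\,\rho\bu\cdot\nabla\zeta\,\dd\bx=0
\qquad\text{for all }\zeta\in C^1_c(\R^2).
\]
Taking $f(\Psi)=1$, $B$, and $S$, we obtain the remaining equations in
\eqref{euler}--\eqref{entropy}. Taking for $f(\Psi)$ the characteristic function of a
layer, we find that the normal trace of $\rho\bu$ vanishes on the boundary of that
layer, which is \eqref{trace}.

\smallskip
4. \emph{The remaining properties.}
Inverting \eqref{far} gives (ii), with the outlet state defined by $\varphi^+$.
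Since $\varphi^-=Y$, it also gives (d), so the flow solves {\bf Problem 2.1($m$)}.
It is the only solution, by Lemmas \ref{lem:toLag} and \ref{lem:comp}. Property (iii)
follows from Lemma \ref{lem:pressure}, because $\partial_x\varphi_n=w_i'$ on the walls
and $P_n\to P$ uniformly in $\overline\Sigma$. Finally, $|\bu|^2-c^2=c^2(M^2-1)<0$, and
$c$ remains bounded as $m\downarrow m_{\rm c}$ by \eqref{mach}. Hence \eqref{crit}
yields (iv). \qed

\end{document}
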